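# Comparison for the Kolmogorov equation of nonlinear filtering by a quadratic barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Martini's comparison theorem for viscosity solutions of the Kolmogorov equation of the Kushner–Stratonovich filter. The original proof rests on the existence of classical solutions on the space of probability measures. We instead double the variables with a penalty that is quadratic in the two unnormalized measures, apart from a term controlling their masses. The penalty depends on finitely many moments, so the ordinary Crandall–Ishii lemma applies. The proof does not use the filtering process, and it also covers degenerate signals.

## 1. The theorem

Fix $T>0$ and a nonempty compact set $K\subset\mathbb R^d$. Spaces of measures carry the weak topology. We write $m(f)=\int f\,dm$, componentwise for vector-valued $f$, and $X[\xi]=\xi\cdot X\xi$ for a symmetric matrix $X$.

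Let $b,\sigma,\bar\sigma,h$ be functions on $K$ with values in $\mathbb R^d$, $\mathbb R^{d\times d_1}$, $\mathbb R^{d\times d_2}$ and $\mathbb R^{d_2}$. Put
$$
Af=b\cdot Df+\tfrac12\operatorname{tr}\big((\sigma\sigma^\top+\bar\sigma\bar\sigma^\top)D^2f\big),
\qquad H_jf=h_jf+(\bar\sigma^\top Df)_j .
$$
The Kushner–Stratonovich equation, driven by a Brownian motion $I$, is
$$
d\pi_s(f)=\pi_s(Af)\,ds+\sum_j\big(\pi_s(H_jf)-\pi_s(h_j)\pi_s(f)\big)\,dI^j_s. \tag{1}
$$

A *test function* is an expression $\varphi(\mu,t)=F(\mu(f),t)$, where $F$ is smooth and $f=(f_1,\dots,f_n)$ is a list of polynomials. On test functions the generator of (1) is
$$
\mathcal L\varphi=DF\cdot\mu(Af)+\tfrac12\sum_jD^2F\big[\mu(H_jf)-\mu(h_j)\mu(f)\big], \tag{2}
$$
where $D$ acts on the first $n$ variables.

An upper semicontinuous function $u:\mathcal P(K)\times[0,T]\to\mathbb R$ is a *subsolution* if $(\partial_t+\mathcal L)\varphi(\mu,t)\ge0$ whenever $\varphi$ is a test function, $t<T$, and $u-\varphi$ has a global maximum at $(\mu,t)$. A function $v$ is a *supersolution* if $-v$ is a subsolution.

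Martini [1] tests against a larger class, $C^{2,1}_L$. Sub- and supersolutions in the sense of [1] are therefore sub- and supersolutions in our sense.

**Hypothesis (H).** The functions $b,\sigma,\bar\sigma$ are Lipschitz, $h$ is continuous, and $\bar\sigma h=b_0+\sigma k$ with $b_0$ Lipschitz and $k$ continuous.

The last condition is automatic under Martini's assumption $\sigma\sigma^\top>0$: take $b_0=0$ and $k=\sigma^\top(\sigma\sigma^\top)^{-1}\bar\sigma h$. It also holds, with $k=0$ and no ellipticity, if $h$ is Lipschitz or $\bar\sigma=0$.

**Theorem 1.** *Assume (H). If $u$ is a subsolution, $v$ is a supersolution and $u(\cdot,T)\le v(\cdot,T)$, then $u\le v$ on $\mathcal P(K)\times[0,T]$.*

Sections 3 and 4 contain the whole proof. Section 5 deduces the theorem exactly as stated in [1], and Section 6 recovers the representation formula.

## 2. Earlier work and what is new

Martini [1] proved comparison for elliptic signals whose filter stays in $\mathcal P(K)$. That proof compares $u$ and $v$ with classical solutions having smooth terminal data. The difficulty lies in the existence of those solutions, which is a main theorem of the companion paper [2]. It requires a differential calculus on positive measures, Itô formulas for the filtering equations, and differentiability of the filter in its initial law. I know of no other proof of the theorem.

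There are several related comparison results.

- Cox, Källblad, Larsson and Svaluto-Ferro [3] treat controlled measure-valued martingales by reduction to finitely supported measures.
- Bayraktar, Ekren and Zhang [4] treat partial observation with $h=0$ and state-independent common noise.
- Wan and Xiong [5] treat a stationary Bellman equation for (1) with Lipschitz coefficients, using a gauge function and entropy penalties.
- Bayraktar, Ekren, He and Zhang [6] treat smooth state- and law-dependent common noise on the line, using a flow transformation and Sobolev commutator estimates. They also indicate an extension to Zakai equations.

These works handle nonlinear equations, which we do not.

**What is new** is the proof, in particular the barrier (6) below, together with the extension to degenerate signals without an invariance assumption. We use no classical solutions, stochastic calculus or metric estimates on spaces of measures, and no well-posedness result for (1). Beyond elementary analysis, the inputs are the finite-dimensional Crandall–Ishii lemma and basic facts about ordinary SDEs with Lipschitz coefficients.

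Several ideas are borrowed. Homogeneous extension is the analytic form of the classical passage from (1) to the Zakai equation. Reduction to finite dimensions by partial maximization goes back to Lions [7]. The two-particle operator is familiar from second-moment proofs of pathwise uniqueness for the Zakai equation, as in Lucic and Heunis [8]. Lemma 3 uses Krylov's method of shaking the coefficients [9].

### The Crandall–Ishii lemma

Let $w$ be a real upper semicontinuous function on a locally compact subset $O$ of a Euclidean space. We write $(P,X)\in J^+w(\zeta)$ if
$$
w(\zeta')\le w(\zeta)+P\cdot(\zeta'-\zeta)+\tfrac12X[\zeta'-\zeta]+o(|\zeta'-\zeta|^2)
\quad\text{as }O\ni\zeta'\to\zeta .
$$
The set $\bar J^+w(\zeta)$ consists of limits of elements of $J^+w(\zeta_i)$, where $\zeta_i\to\zeta$ and $w(\zeta_i)\to w(\zeta)$.

**Crandall–Ishii lemma** [10, Theorem 3.2]. *Let $w_1,w_2$ be two such functions, and let $\phi$ be $C^2$ near $O\times O$. Suppose $w_1(\zeta_1)+w_2(\zeta_2)-\phi(\zeta_1,\zeta_2)$ has a maximum at $(\zeta_1,\zeta_2)$. For every $\eta>0$ there are symmetric matrices $X_1,X_2$ such that, at that point,*
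$$
(D_{\zeta_i}\phi,X_i)\in\bar J^+w_i(\zeta_i),\qquad
\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le D^2\phi+\eta\,\mathrm{Id}.
$$

## 3. Two lemmas

### Removing the normalization

Let $M$ be the set of nonzero finite positive measures on $K$, and put $|m|=m(1)$. The sets $\{1/r\le|m|\le r\}$ are compact. Extend a subsolution $u$ to $M\times[0,T]$ by
$$
U(m,t)=|m|\,u(m/|m|,t).
$$
Given polynomials $f=(f_1,\dots,f_n)$ with $f_1=1$, define
$$
O=\{m(f):m\in M\}\times[0,T),\qquad
\hat U(z,t)=\max\{U(m,t):m(f)=z\}.
$$
The coordinate $z_1$ is the mass. By compactness, therefore, the maximum is attained, $O$ is locally compact, and $\hat U$ is upper semicontinuous. Also $\hat U(rz,t)=r\hat U(z,t)$ for $r>0$.

The first lemma says that this extension removes the nonlinear term $\mu(h_j)\mu(f)$ from (2).

**Lemma 2.** *If $((p,q),X)\in\bar J^+\hat U(z,t)$, then some $m\in M$ with $m(f)=z$ satisfies*
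$$
q+p\cdot m(Af)+\tfrac12\sum_jX\big[(m(H_jf),0)\big]\ge0. \tag{3}
$$

*Proof.* The functions $Af$ and $H_jf$ are continuous, so by compactness the conclusion is preserved under limits of $(z,p,q,X)$. We may thus assume $((p,q),X)\in J^+\hat U(z,t)$ and prove (3) with $X+\eta\,\mathrm{Id}$ in place of $X$, for each $\eta>0$.

Let $F$ be the quadratic polynomial with value $\hat U(z,t)$, gradient $(p,q)$ and Hessian $X+\eta\,\mathrm{Id}$ at $(z,t)$. Then $F\ge\hat U$ near $(z,t)$ in $O$. Let $Y$ be the spatial block of this Hessian. Since $\hat U(rz,t)$ is linear in $r$, the definition of $J^+$ gives $p\cdot z=F(z,t)$ and $X[(z,0)]\ge0$. Hence $Y[z]>0$. Put
$$
\ell(y)=\frac{y\cdot Yz}{Y[z]},\qquad G(y,s)=\ell(y)\,F\big(y/\ell(y),s\big).
$$
We have $\ell(z)=1$. By homogeneity, $G\ge\hat U$ near $(z,t)$ in $O$, with equality at $(z,t)$. Moreover
$$
G(y,t)=p\cdot y+\frac{Y[y-\ell(y)z]}{2\ell(y)}.
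$$
So at $(z,t)$ we have $\partial_tG=q$, $DG=p$, and
$$
D^2G[\xi]=Y[\xi-\ell(\xi)z]=\min_{\kappa\in\mathbb R}Y[\xi+\kappa z]. \tag{4}
$$

Choose $m$ attaining $\hat U(z,t)$, and let $\mu=m/z_1$. The function $\varphi(\nu,s)=G(z_1\nu(f),s)/z_1$ equals $u$ at $(\mu,t)$. It dominates $u$ whenever $(\nu(f),s)$ is near $(\mu(f),t)$. To make the domination global, replace $\varphi$ by $\chi\varphi+(1-\chi)\max u$, where $\chi$ is a smooth cutoff in the variables $(\nu(f),s)$.

The subsolution inequality, multiplied by $z_1$, now reads
$$
q+p\cdot m(Af)+\tfrac12\sum_jD^2G\big[m(H_jf)-\mu(h_j)z\big]\ge0.
$$
By (4), the $j$-th term of the sum is at most $Y[m(H_jf)]$. ∎

### Two-particle barriers

For functions of $(x,y)\in K^2$, define
$$
L=A_x+A_y+\sum_jH_{j,x}H_{j,y},
$$
where the subscripts $x,y$ indicate the variable acted on.

**Lemma 3.** *For every polynomial $g(x,y)$ and every $\varepsilon>0$, there are polynomials $g^\pm(x,y,t)$ such that, on $K^2\times[0,T]$,*
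$$
(\partial_t+L)g^+\le0\le(\partial_t+L)g^-,\qquad
g^-(\cdot,T)\le g\le g^+(\cdot,T),\qquad g^+-g^-\le\varepsilon .
$$

*Proof.* Expanding $L$ and using $\bar\sigma h=b_0+\sigma k$, we find
$$
L=\tfrac12\operatorname{tr}(SS^\top D^2)+(\beta+S\theta)\cdot D+c,
$$
where $c=h(x)\cdot h(y)$ and
$$
S=\begin{pmatrix}\sigma(x)&0&\bar\sigma(x)\\0&\sigma(y)&\bar\sigma(y)\end{pmatrix},\quad
\beta=\begin{pmatrix}(b-b_0)(x)\\(b-b_0)(y)\end{pmatrix},\quad
\theta=\begin{pmatrix}-k(x)\\-k(y)\\h(x)+h(y)\end{pmatrix}.
$$
Extend these functions and $g$ from $K^2$ to $\mathbb R^{2d}$ with compact support, keeping $S,\beta$ Lipschitz, $\theta,c$ continuous and $g$ smooth.

For $\mathbf x\in\mathbb R^{2d}$ and a bounded progressively measurable control $\alpha$ on Wiener space, solve
$$
\begin{aligned}
dZ&=\beta(Z+\alpha)\,ds+S(Z+\alpha)\,dW,& Z_0&=\mathbf x,\\
dR&=R\,\big(c(Z+\alpha)\,ds+\theta(Z+\alpha)\cdot dW\big),& R_0&=1 .
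\end{aligned}
$$
Note that $R>0$. Put $V^\alpha(\mathbf x,s)=\mathbb E[R_sg(Z_s)]$ for $0\le s\le T+1$.

Suppose two starting points, and two controls, differ by at most $\delta$. Gronwall's inequality gives $\mathbb ER_s^4\le C$, $\mathbb E|Z_s-Z'_s|^2\le C\delta^2$, and
$$
\mathbb E|R_s-R'_s|^2\le C\int_0^s\mathbb E\big[R_r^2\,\omega(|Z_r-Z'_r|+\delta)^2\big]\,dr,
$$
where $\omega$ is a bounded modulus of continuity of $(c,\theta)$. The right side tends to zero uniformly as $\delta\to0$. By Itô's formula, the $V^\alpha$ are also uniformly Lipschitz in $s$. So they are uniformly bounded and uniformly equicontinuous, and
$$
w_\delta:=\sup_{|\alpha|\le\delta}V^\alpha\longrightarrow V^0
\quad\text{uniformly as }\delta\to0.
$$

Let $(Z^0,R^0)$ be the solution from $\mathbf x$ with $\alpha=0$. For a constant $a$ with $|a|\le\delta$, the solution from $\mathbf x-a$ with control $a$ is $(Z^0-a,R^0)$. Use this control until time $r$, and a nearly optimal control afterwards. By equicontinuity, the latter can be chosen measurably from a countable family. This gives
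$$
w_\delta(\mathbf x-a,s+r)\ge\mathbb E\big[R^0_r\,w_\delta(Z^0_r-a,s)\big].
$$

Let $\gamma(\mathbf x,s)$ be the average of $w_\delta(\mathbf x-a,s+\tau)$ against a smooth probability density compactly supported in $\{|a|<\delta,\ 0<\tau<\delta\}$. Then $\gamma$ is smooth with bounded derivatives, and
$$
\gamma(\mathbf x,s+r)\ge\mathbb E\big[R^0_r\,\gamma(Z^0_r,s)\big],
$$
with equality at $r=0$. Differentiating at $r=0$ by Itô's formula gives $\partial_s\gamma\ge L\gamma$ for $0\le s\le T$.

Fix $\kappa>\|c\|_\infty$ and put $g^+(\mathbf x,t)=\gamma(\mathbf x,T-t)+\varepsilon'e^{\kappa(T-t)}$. Choosing first $\varepsilon'>0$ and then $\delta$ small, we get
$$
(\partial_t+L)g^+<0,\qquad 0<g^+(\mathbf x,t)-V^0(\mathbf x,T-t)<\varepsilon/2 .
$$
On the compact set $K^2\times[0,T]$, these strict inequalities survive a $C^2$ approximation of $g^+$ by a polynomial. Apply the same construction to $-g$ and change signs to get $g^-$. Since $V^0$ is linear in $g$ and $V^0(\cdot,0)=g$, the lemma follows. ∎

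## 4. Proof of Theorem 1

Let $U_1,U_2$ be the homogeneous extensions of the subsolutions $u$ and $-v$. They satisfy $U_i(m,t)\le C|m|$. Fix $\varepsilon>0$ and put
$$
\rho(m,m')=|m|^3+|m|^{-2}+|m'|^3+|m'|^{-2}.
$$
This function has compact sublevel sets in $M^2$, and it outgrows every term that is at most quadratic in the masses. This makes all the superlevel sets below compact.

**Step 1: the terminal penalty.** Enumerate the monomials on $\mathbb R^d$ as $e_1,e_2,\dots$. Consider the sets of pairs $(m,m')$ satisfying
$$
U_1(m,T)+U_2(m',T)-\varepsilon\rho(m,m')\ge N\sum_{i\le N}\big(m(e_i)-m'(e_i)\big)^2 .
$$
They are compact and decrease with $N$. A point common to all of them would have $m=m'$, and there the left side is negative. So one of them is empty. For that $N$, put $g(x,y)=N\sum_{i\le N}e_i(x)e_i(y)$. Then
$$
U_1(m,T)+U_2(m',T)<(m-m')^{\otimes2}(g)+\varepsilon\rho(m,m')
\quad\text{on }M^2. \tag{5}
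$$

**Step 2: the barrier.** Take $g^\pm$ from Lemma 3, write $g^\pm_t=g^\pm(\cdot,t)$, and let $\lambda=1+3\|h\|_\infty^2$. Define
$$
\Psi(m,m',t)=(m\otimes m+m'\otimes m')(g^+_t)-2\,(m\otimes m')(g^-_t)+\varepsilon e^{\lambda(T-t)}\rho(m,m'). \tag{6}
$$
Let $f$ list the monomials up to the degree of $g^\pm$, with $f_1=1$. Then $\Psi=\psi(m(f),m'(f),t)$, where $\psi(z,z',t)$ is smooth on $\{z_1,z_1'>0\}$. With $D$ acting on $(z,z')$, put
$$
\mathcal G\Psi=D\psi\cdot\big(m(Af),m'(Af)\big)+\tfrac12\sum_jD^2\psi\big[\big(m(H_jf),m'(H_jf)\big)\big].
$$
This operator sends $m(f_i)\,m'(f_l)$ to
$$
m(Af_i)m'(f_l)+m(f_i)m'(Af_l)+\sum_jm(H_jf_i)m'(H_jf_l)
=(m\otimes m')\big(L(f_i\otimes f_l)\big).
$$
The same identity holds for $m\otimes m$ and $m'\otimes m'$. Thus $\mathcal G$ acts on each quadratic term of (6) by applying $L$ to its kernel.

Since $A1=0$ and $H_j1=h_j$, we also have $\mathcal G|m|^a=\frac12a(a-1)|m|^{a-2}|m(h)|^2$. Taking $a=3$ and $a=-2$ gives $\mathcal G\rho\le3\|h\|_\infty^2\rho$. The measures are positive and $\rho\ge1$, so Lemma 3 and (5) yield
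$$
(\partial_t+\mathcal G)\Psi\le-\varepsilon,\qquad
U_1(m,T)+U_2(m',T)<\Psi(m,m',T). \tag{7}
$$

**Step 3: the maximum principle.** We claim that
$$
U_1(m,t)+U_2(m',t)<\Psi(m,m',t)\quad\text{on }M^2\times[0,T]. \tag{8}
$$
Suppose not, and put
$$
\Theta_N=U_1(m,t)+U_2(m',s)-\Psi(m,m',t)-N(t-s)^2 .
$$
The sets $\{\Theta_N\ge0\}$ are nonempty, compact and decreasing. Their intersection lies in $\{t=s\}$, so by (7) it misses the closed set $\{t=T\text{ or }s=T\}$. Hence one of them already misses that closed set. For this $N$, the function $\Theta_N$ attains its maximum at a point with $t,s<T$.

Consequently
$$
\hat U_1(z,t)+\hat U_2(z',s)-\psi(z,z',t)-N(t-s)^2
$$
attains a maximum on $O\times O$. Apply the Crandall–Ishii lemma at that point, and then apply Lemma 2 to each of the two jets. We obtain measures $m,m'$ with $m(f)=z$ and $m'(f)=z'$, each satisfying (3) for its own jet.

Add the two inequalities and use the matrix bound. The first derivatives of $N(t-s)^2$ cancel. Its second derivatives do not appear, because the vectors in (3) have zero time component. We are left with
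$$
0\le(\partial_t+\mathcal G)\Psi(m,m',t)+\frac\eta2\sum_j\big(|m(H_jf)|^2+|m'(H_jf)|^2\big)
\le-\varepsilon+C\eta .
$$
The constant $C$ does not depend on $\eta$, because the masses $z_1,z'_1$ are fixed. Small $\eta$ gives a contradiction, which proves (8).

Finally, take $m=m'=\mu\in\mathcal P(K)$ in (8):
$$
u(\mu,t)-v(\mu,t)<2(\mu\otimes\mu)(g_t^+-g_t^-)+4\varepsilon e^{\lambda T}
\le(2+4e^{\lambda T})\,\varepsilon .
$$
Let $\varepsilon\to0$. ∎

## 5. Martini's statement

The comparison theorem of [1] assumes that $b,\sigma,\bar\sigma$ are bounded and Lipschitz, $h$ is bounded and Borel, $\sigma\sigma^\top>0$ on $K$, and the filter stays in $\mathcal P(K)$. There $\mathcal L$ is defined as an operator from $C^2_L(\mathcal P(K))$ into $C(\mathcal P(K))$. The conclusion is that $u\le v$ for a subsolution and a supersolution with $u(\cdot,T)\le\Phi\le v(\cdot,T)$.

**Deduction from Theorem 1.** We need only check that $h$ is continuous on $K$. This is forced by the requirement that $\mathcal L$ take values in $C(\mathcal P(K))$. Indeed, for smooth scalar $f$, the function
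$$
\mathcal L\big(\mu(f)^2\big)-2\mu(f)\mu(Af)=\sum_j\big(\mu(H_jf)-\mu(h_j)\mu(f)\big)^2
$$
is then continuous in $\mu$.

Let $x_n\to x$ in $K$ and choose $y\in K\setminus\{x\}$; if $K$ is a point there is nothing to prove. Take $f=1$ near $x$ and $f=0$ near $y$. Evaluating at $\frac12\big(a\delta_{x_n}+(1-a)\delta_x+\delta_y\big)$ gives
$$
\big|h(x)-h(y)+a\,(h(x_n)-h(x))\big|^2\to|h(x)-h(y)|^2
\qquad(0\le a\le1).
$$
So the coefficient of $a^2$ tends to zero, that is, $h(x_n)\to h(x)$. Thus (H) holds and Theorem 1 applies. ∎

**Why ellipticity should be relaxed.** For a compact subset of $\mathbb R^d$, the ellipticity and invariance assumptions printed in [1] are in fact incompatible, for any bounded Borel $h$. Take $f(x)=e^{ax_1}$ with $a$ large. Ellipticity gives $Af\ge c_0a^2f$ on $K$ for some $c_0>0$ independent of $a$. A $\mathcal P(K)$-valued solution of (1) on $[0,T]$ would then satisfy
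$$
\max_Kf\ge\mathbb E\,\pi_T(f)\ge e^{c_0a^2T}\min_Kf.
$$
For large $a$ this contradicts $\max_Kf\le e^{a\operatorname{diam}K}\min_Kf$.

So the printed statement has no further cases even if one drops the continuity of $\mathcal L\varphi$. The proof of Theorem 1 makes no use of this incompatibility, and it covers both kinds of example that [1] has in view.

- *Invariant domains.* Here the diffusion must degenerate at the boundary. Theorem 1 allows arbitrary degeneracy when $h$ is Lipschitz, and more generally under (H).
- *Elliptic signals on a torus or another compact manifold, with continuous $h$.* Choose a smooth embedding $\iota$ into a Euclidean space. By the chain rule, on functions $f\circ\iota$ the operators take the form of Section 1, with Lipschitz coefficients $A\iota$, $d\iota\,\sigma$ and $d\iota\,\bar\sigma$. Since $\sigma$ spans each tangent space, $\bar\sigma h=\sigma k$ with $k$ continuous. So (H) holds.

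We make no claim for discontinuous $h$ on a manifold, where the representation formula of [1] is itself false. On the circle, take $A=\frac12\partial_x^2$, $\bar\sigma=0$, $h=\mathbf 1_{\{0\}}$ and $\Phi(\mu)=\mu(\cos)^2$. The heat flow solves (1), and the formula gives $w(\mu,t)=e^{t-T}\mu(\cos)^2$. But
$$
(\partial_t+\mathcal L)w=e^{t-T}\mu(\{0\})^2\big(1-\mu(\cos)\big)^2
$$
is positive at $\frac12(\delta_0+\delta_\pi)$, so $w$ is not a supersolution.

## 6. The representation formula

Uniqueness of viscosity solutions follows at once from Theorem 1, for either class of test functions. For completeness we identify the solution. The argument is standard; compare Costantini and Kurtz [11].

**Corollary 4.** *Assume (H), and suppose that (1) has a continuous $\mathcal P(K)$-valued weak solution $\pi^{\mu,t}$ from every $(\mu,t)$. For $\Phi\in C(\mathcal P(K))$, the function $w(\mu,t)=\mathbb E\,\Phi(\pi^{\mu,t}_T)$ is continuous and does not depend on the choice of weak solutions. It is the unique viscosity solution with terminal value $\Phi$.*

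*Proof.* Let $\Pi(\mu,t)$ be the set of laws of continuous $\mathcal P(K)$-valued processes started at $(\mu,t)$ for which
$$
\varphi(\pi_s,s)-\int_t^s(\partial_t+\mathcal L)\varphi(\pi_r,r)\,dr \tag{9}
$$
is a martingale for every test function $\varphi$. By the ordinary Itô formula, it contains the law of every weak solution.

For every continuous $\gamma$, we have $\mathbb E\gamma(\pi_s,s)-\gamma(\mu,t)\to0$ as $s-t\downarrow0$, uniformly over all starting points and all these laws. For test functions this follows from (9), and test functions are uniformly dense by the Stone–Weierstrass theorem.

Put $\bar w(\mu,t)=\sup_{\Pi(\mu,t)}\mathbb E\Phi(\pi_T)$, and let $u$ be its upper semicontinuous envelope. The uniform convergence just noted gives $u(\cdot,T)=\Phi$. Countably many test functions determine $\Pi$. Hence conditioning on the past at time $s$ almost surely gives a law in $\Pi(\pi_s,s)$, and so $\mathbb E\Phi(\pi_T)\le\mathbb Eu(\pi_s,s)$.

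Let $\varphi\ge u$ be a test function with equality at $(\mu,t)$, where $t<T$. By (9),
$$
\bar w(\nu,s)\le\sup_{\Pi(\nu,s)}\mathbb E\varphi(\pi_{s+r},s+r)
=\varphi(\nu,s)+r(\partial_t+\mathcal L)\varphi(\nu,s)+o(r),
$$
uniformly for $(\nu,s)$ near $(\mu,t)$. Let $(\nu,s)\to(\mu,t)$ along a sequence with $\bar w(\nu,s)\to u(\mu,t)$. Dividing by $r$ and letting $r\downarrow0$ shows that $u$ is a subsolution.

Likewise, the lower semicontinuous envelope $v$ of $\inf_{\Pi(\mu,t)}\mathbb E\Phi(\pi_T)$ is a supersolution with terminal value $\Phi$. We have $v\le w\le u$ by definition, and $u\le v$ by Theorem 1. ∎

The same computation verifies the viscosity inequalities for $w$ against any $\varphi$ for which (9) is a martingale and $(\partial_t+\mathcal L)\varphi$ is continuous. For the larger class $C^{2,1}_L$ in Martini's setting, the martingale property is the Itô formula of [2]. It is needed only to state existence in that class, and it plays no part in comparison or uniqueness.
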